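\documentclass[oneside,english]{amsart}
\usepackage[a4paper]{geometry}
\usepackage{amssymb,amsthm}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{assumption}[thm]{Assumption}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\renewcommand{\div}{\operatorname{div}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Ocal}{\mathcal{O}}
\newcommand{\Ecal}{\mathcal{E}}
\newcommand{\Dcal}{\mathcal{D}}
\newcommand{\bb}{\mathsf{b}}
\newcommand{\nn}{\mathbf{n}}
\newcommand{\one}{\mathbf{1}}

\begin{document}
\title[Stability and moments for the $\Phi$-Laplace equation]{Stability and moments for the stochastic singular $\Phi$-Laplace equation from one energy inequality}
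\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Seib, Stannat and T\"olle on the invariant measure and the stability of singular $\Phi$-Laplace equations with additive noise. It rests on It\^o's formula for a truncated Dirichlet energy. We obtain all moments in $H^1_0$, higher moments in $W^{2,\alpha}$ than were known, and convergence faster than every power of time. One endpoint of the original statement, $W^{2,2}$ in dimension two, is obtained only under an extra integrability condition on the noise. We show that the inequality on which the original proof relies is false at this endpoint.
\end{abstract}
\maketitle

\section{Introduction}

A monotone stochastic evolution equation forgets its initial datum at a speed set by the dissipativity of its drift. If the diffusivity vanishes for large gradients, convergence rates therefore depend on moment estimates for the gradient. We consider
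\begin{equation}\label{spde}
dX_t=\div[\phi(\nabla X_t)]\,dt+B\,dW_t,\qquad X_t|_{\partial\Ocal}=0,\qquad X_0=u,
\end{equation}
on a bounded convex domain $\Ocal\subset\R^d$, $d\ge1$, with piecewise $C^2$-boundary. Here $W$ is a cylindrical Wiener process in a separable Hilbert space $U$, and $\phi(z)=\psi(|z|)z/|z|$, $\phi(0)=0$. The standard examples are the singular $p$-Laplace equation, power law fluids, logarithmic diffusion and the curve shortening flow.

\subsection*{Long-time behavior}

Ergodicity was proved for the curve shortening flow in \cite{ESvR} and for more general singular drifts in \cite{GT}. Polynomial rates go back to \cite{ESvRS,LT}. Seib, Stannat and T\"olle \cite{SST} extended them to the following setting.

\begin{assumption}\label{ass}
The operator $B:U\to H^1_0(\Ocal)$ is Hilbert--Schmidt. The function $\psi\in W^{1,1}_{\rm loc}(\R)$ is odd, and there are $c,C>0$ and $0<s\le2\wedge\frac4d$ such that
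\begin{equation}\label{psi}
\psi(r)\le C(1+r),\qquad \psi'(r)\ge c(1+r)^{-s}\qquad\text{for a.e. }r>0.
\end{equation}
\end{assumption}

The hypotheses (C1)--(C6) and (B1) of \cite{SST} imply Assumption \ref{ass} with the same $s$. We write $H=L^2(\Ocal)$, $V=H^1_0(\Ocal)$, $\|u\|_V^2=\|u\|_H^2+\|\nabla u\|_{L^2}^2$ and $P_tf(u)=\E f(X^u_t)$. The $\beta$-H\"older seminorm on $H$ is $|f|_\beta$. For an orthonormal basis $(h_i)$ of $U$, set $\bb:=\sum_i|\nabla Bh_i|^2\in L^1(\Ocal)$.

\begin{thm}\label{main}
Let Assumption \ref{ass} hold.
\begin{enumerate}
\item[(i)] The semigroup $\{P_t\}$ has a unique invariant probability measure $\mu$. Let $1<\alpha<2$ if $d\le2$, and $1<\alpha\le d\frac{2-s}{d-s}$ if $d\ge3$. Then $\mu$ is concentrated on $W^{2,\alpha}(\Ocal)\cap V$, and
\[
\int_H\Big(\|u\|_{W^{2,\alpha}(\Ocal)}^\alpha+\|u\|_V^{2k}\Big)\,\mu(du)<\infty\qquad\text{for all }k\in\N.
\]
If $d\le2$ and $\bb\in L^p(\Ocal)$ for some $p>1$, this also holds for $\alpha=2$.
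\item[(ii)] For $m\in\N$ and $0<\beta\le1$ there is $C>0$ such that, for all $u,v\in V$, $t\ge1$ and bounded $\beta$-H\"older continuous $f$,
\[
|P_tf(u)-P_tf(v)|\le C\,t^{-m}\,|f|_\beta\,\|u-v\|_H^\beta\,(1+\|u\|_V+\|v\|_V)^{2m+2}.
\]
\end{enumerate}
\end{thm}

Let us compare this with \cite[Theorem 1.2]{SST}. Put $s^*=(2-s)\vee\frac{4-s}{2+s}$. Part (i) there asserts moments of order $s^*$ in $V$ and in $W^{2,\alpha}$, for $\alpha=1$ if $d=1$ and for $1<\alpha\le d\frac{2-s}{d-s}$ if $d\ge2$.\footnote{The space written $W_0^{2,\alpha}$ in \cite{SST} has to be read as $W^{2,\alpha}\cap W_0^{1,\alpha}$. For the heat equation on $(0,\pi)$ forced in the mode $\sin x$, the measure $\mu$ lives on the multiples of $\sin x$, whose derivative does not vanish at the boundary.} Part (ii) bounds
\[
\limsup_{t\to\infty}\;t^{s^*/s}\,\frac{|P_tf(u)-P_tf(v)|}{\|u-v\|_H^{\beta}}
\]
for $\beta$ up to a threshold $\beta^\star\le1$. By Theorem \ref{main}(ii), this upper limit is zero for every $\beta\le1$. Moreover $s^*<2$, and $s^*\le(2-s)\vee1\le d\frac{2-s}{d-s}$ if $d\ge3$. So we may take $\alpha\ge s^*$ in Theorem \ref{main}(i), and the moments of \cite{SST} follow by H\"older's inequality.

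\emph{There is one exception.} For $d=2$ the range in \cite{SST} includes $\alpha=2$, which we reach only if $\bb\in L^p$ for some $p>1$. The proof in \cite{SST} does not cover this case either, because it uses the false embedding $W^{2,2}\subset W^{1,\infty}$; see Remark \ref{endpoint}. We neither prove nor disprove this endpoint for $\bb\in L^1$.

The main observation is that the dissipation of $\|u\|_V^2$ tends to infinity with $\|u\|_V$, at a rate which does not matter. Hence \emph{every} power of $\|u\|_V$ is a Lyapunov function. This gives (ii), existence and uniqueness of $\mu$, and the moments in $V$. The same energy inequality, truncated at dyadic levels of $|\nabla u|$, gives the second order estimate. We do not need the interpolation inequalities that produce $s^*$ in \cite{SST}, a relaxation in $BV$ for $d=1$, invariant measures for approximating equations, or an ergodic theorem.

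Several ingredients are taken from earlier work. Testing with $u$ and $-\Delta u$, and the contraction estimate of Section \ref{sec:stab}, come from \cite{ESvRS,SST}; see also \cite{LT}. Barrera and T\"olle \cite{BT} recently proved moments of all orders and superpolynomial convergence for the singular $p$-Laplace equation with $p>\frac{2d}{d+2}$, and they need only $H$-valued noise. Theorem \ref{main} covers $p\ge2-\frac4d$ and general $\psi$. Truncation at increasing levels is De Giorgi's method. See \cite{HWW} for a stochastic version and \cite{Breit} for a related Moser iteration for gradients. The identity behind Lemma \ref{parts} is classical \cite[Section 3.1.1]{Gri}.

\subsection*{Structure of the paper}
Section \ref{sec:pre} collects preliminaries. Section \ref{sec:stab} contains the pathwise stability estimate, and Section \ref{sec:mom} the moment estimates. Section \ref{sec:dec} completes the proof of Theorem \ref{main} and treats the examples.

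\section{Preliminary results}\label{sec:pre}

\subsection{Solutions and the Feller semigroup}
For $u\in V$, equation \eqref{spde} has a unique continuous adapted $H$-valued solution $X^u$ that belongs to $L^2(\Omega\times(0,T);V)$ for all $T$. By monotonicity,
\begin{equation}\label{contr}
\|X^u_t-X^v_t\|_H\le\|u-v\|_H.
\end{equation}
This extends $X^u$ to $u\in H$, and $\{P_t\}$ is a Markovian Feller semigroup on $H$. See \cite{GT} and \cite[Section 2]{SST} for these facts.

We use two results of the variational theory in a Gelfand triple $V\subset H\subset V^*$ \cite[Theorems 4.2.4 and 4.2.5]{LR}. First, an equation with a Lipschitz, strongly monotone drift has a unique solution, which is the weak limit of its Galerkin approximations. Second, an It\^o process in $L^2(\Omega\times(0,T);V)$ with drift in $L^2(\Omega\times(0,T);V^*)$ and Hilbert--Schmidt noise in $H$ is continuous in $H$, and It\^o's formula holds for its squared $H$-norm.

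\subsection{Consequences of the assumptions}
For $n\ge2$, define a smooth odd function $\psi_n$ by $\psi_n'=\varrho_n*(\psi'\wedge n)+\frac1n$, where $\varrho_n$ is an even mollifier supported in $[-\frac1n,\frac1n]$. Then $\psi_n\to\psi$ locally uniformly, $\frac1n\le\psi_n'\le n+1$, and \eqref{psi} holds uniformly in $n$. The corresponding field $\phi_n$ is smooth, and $D\phi_n(z)$ has the eigenvalues $\psi_n'(|z|)$ and $\psi_n(|z|)/|z|$. Hence
\begin{equation}\label{ell}
D\phi_n(z)\ge c(1+|z|)^{-s}I,\qquad \phi_n(z)\cdot z\ge c(|z|-1).
\end{equation}
Integrating the first bound along a segment and letting $n\to\infty$ gives
\begin{equation}\label{mono}
(\phi(y)-\phi(z))\cdot(y-z)\ge c(1+|y|+|z|)^{-s}|y-z|^2.
\end{equation}

Set $\theta:=1\wedge\frac2d$, so that the condition on $s$ reads $s\le2\theta$. We assume $0\in\Ocal$. The convex domains $D$ with $\frac12\Ocal\subset D\subset\Ocal$ are uniformly bi-Lipschitz images of a ball. The constants in the Poincar\'e, Sobolev and Trudinger inequalities are therefore uniform in $D$.

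\begin{lem}\label{poin}
Let $D$ be as above. Suppose that $v\in H^1_0(D)$, or that $v\in H^1(D)$ vanishes on at least half of $D$. If $\nabla v=0$ a.e.\ outside $E\subset D$ and $0<\rho\in L^2(D)$, then
\[
\int_Dv^2\,dx\le C\Big(\int_E\rho^2\,dx\Big)^{\theta}\int_E\rho^{-2\theta}|\nabla v|^2\,dx.
\]
\end{lem}
\begin{proof}
The Sobolev--Poincar\'e inequality gives $\|v\|_{L^2}\le C\|\nabla v\|_{L^{2/(1+\theta)}}$. By H\"older's inequality, the last norm is at most $\|\rho^\theta\|_{L^{2/\theta}(E)}\|\rho^{-\theta}\nabla v\|_{L^2(E)}$.
\end{proof}

\section{Stability}\label{sec:stab}

\begin{prop}\label{stab}
Let $u,v\in V$ and $N_t:=1+\|X_t^u\|_V+\|X_t^v\|_V$. For $m\in\N$, $0<\beta\le1$ and $t>0$, almost surely,
\[
\|X^u_t-X^v_t\|_H^\beta\le C_{m,\beta}\,t^{-m}\,\|u-v\|_H^\beta\;\frac1t\int_0^tN_\tau^{2m}\,d\tau.
\]
\end{prop}
\begin{proof}
Put $Z=X^u-X^v$ and $\rho=1+|\nabla X^u|+|\nabla X^v|$. By \eqref{mono}, $s\le2\theta\le2$ and Lemma \ref{poin},
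\[
\frac{d}{dt}\|Z_t\|_H^2\le-c\int_\Ocal\rho^{-2\theta}|\nabla Z_t|^2\,dx\le-cN_t^{-2}\|Z_t\|_H^2.
\]
Thus $\|Z_t\|_H^\beta\le\|u-v\|_H^\beta\exp(-c\beta\int_0^tN_\tau^{-2}\,d\tau)$. Now use $e^{-x}\le m!\,x^{-m}$ and Jensen's inequality for $x\mapsto x^{-m}$.
\end{proof}

\section{Moment estimates}\label{sec:mom}

We prove the estimates for a regularized equation and pass to the limit at the end. Choose smooth convex domains $\Ocal_n$ with $(1-\frac1n)\overline\Ocal\subset\Ocal_n\subset\Ocal$. Extend all functions by zero, and put
\[
u_n(x):=u\big(x/(1-\tfrac1n)\big),\qquad B_nh:=(Bh)_n.
\]
Then $u_n\in H^1_0(\Ocal_n)$, $\|u_n\|_V\le C\|u\|_V$, $u_n\to u$ in $V$, and $B_n\to B$ in $L_2(U,V)$. In particular, the corresponding functions $\bb_n$ are uniformly integrable. They are bounded in $L^p$ if $\bb\in L^p$. Let $X^n$ solve \eqref{spde} on $\Ocal_n$ with the data $\phi_n,B_n,u_n$.

Up to and including Proposition \ref{second}, we drop the index $n$ from $X^n,\phi_n,B_n,\bb_n$ and integrate over $\Ocal_n$. Constants do not depend on $n$, $T$, $u$ or the level $\lambda$.

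\subsection{The energy inequality}
For $\lambda\ge0$, let $G_\lambda(z):=(|z|-\lambda)_+^3/|z|$, so that $G_0(z)=|z|^2$. This function is $C^2$. For $\gamma=\lambda/|z|<1$, its Hessian has the eigenvalues $2(1-\gamma^3)$ and $(1-\gamma)^2(2+\gamma)$. One reads off that
\begin{equation}\label{G}
\tfrac12\one_{\{|z|\ge2\lambda\}}I\le D^2G_\lambda(z)\le2\cdot\one_{\{|z|\ge\lambda\}}I,\qquad|DG_\lambda|^2\le4G_\lambda.
\end{equation}
For $v\in H^2\cap H^1_0(\Ocal_n)$, write $w:=|\nabla v|$, $Q:=(1+w)^{-s}|D^2v|^2$ and
\[
\Gamma_\lambda(v):=\int G_\lambda(\nabla v)\,dx,\qquad
\Ecal_\lambda(v):=\int_{\{w\ge2\lambda\}}Q\,dx,\qquad
b_\lambda(v):=\int_{\{w\ge\lambda\}}\bb\,dx.
\]
These are the energy, the dissipation and the noise input above the level $\lambda$.

\begin{lem}\label{parts}
For $v\in H^2\cap H_0^1(\Ocal_n)$, put $F=\phi(\nabla v)$ and $J=DG_\lambda(\nabla v)$. Then
\[
\int\div F\,\div J\,dx\ge\int\tr(DF\,DJ)\,dx\ge c\,\Ecal_\lambda(v).
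\]
\end{lem}
\begin{proof}
Both sides of the first inequality are continuous in $v\in H^2$, so we may assume that $v$ is smooth up to the boundary. We have
\[
\div F\div J-\tr(DF\,DJ)=\div\big(J\div F-(J\cdot\nabla)F\big).
\]
On $\partial\Ocal_n$, the gradient of $v$ is parallel to the outer normal $\nn$. Hence $F=F_\nn\nn$ and $J=J_\nn\nn$ there, with $F_\nn J_\nn\ge0$. The boundary flux is therefore
\[
J_\nn(\div F-\nn\cdot\partial_\nn F)=J_\nn\div_{\partial\Ocal_n}(F_\nn\nn)=\kappa F_\nn J_\nn\ge0,
\]
where $\kappa\ge0$ is the sum of the principal curvatures.

For the second inequality, note that $\tr(DF\,DJ)=\tr(D\phi\,D^2v\,D^2G_\lambda\,D^2v)$. This is at least $|D^2v|^2$ times the product of the smallest eigenvalues of $D\phi$ and $D^2G_\lambda$. Apply \eqref{ell} and \eqref{G}.
\end{proof}

\begin{lem}\label{ito}
The process $X$ lies in $L^2(\Omega\times(0,T);H^2(\Ocal_n))$. For every $\lambda\ge0$, there is a continuous local martingale $M$ such that
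\begin{equation}\label{energy}
d\Gamma_\lambda(X)\le\big(b_\lambda(X)-c\,\Ecal_\lambda(X)\big)\,dt+dM,\qquad d\langle M\rangle\le4\,\Gamma_\lambda(X)\,b_\lambda(X)\,dt.
\end{equation}
\end{lem}
\begin{proof}
Let $\Pi_l$ be the projection onto the first $l$ Dirichlet eigenfunctions of $\Ocal_n$. It commutes with $\Delta$ and converges strongly to the identity in $L^2$, $H^1_0$ and $H^2\cap H^1_0$. Apply It\^o's formula for $\Gamma_0$ to the corresponding Galerkin approximations. Since $D\phi\ge\frac1nI$, the first inequality of Lemma \ref{parts} bounds them in $L^2(\Omega\times(0,T);H^2)$, uniformly in $l$. So $X$ lies in this space, its drift lies in $L^2$, and it is continuous in $H^1_0$.

Now apply the finite-dimensional It\^o formula to $\Gamma_\lambda(\Pi_lX)$. As $D^2G_\lambda$ is bounded and continuous, dominated convergence gives, for $l\to\infty$,
\begin{align*}
d\Gamma_\lambda(X)={}&-\int\div\phi(\nabla X)\,\div DG_\lambda(\nabla X)\,dx\,dt\\
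&+\frac12\sum_i\int D^2G_\lambda(\nabla X)\nabla Bh_i\cdot\nabla Bh_i\,dx\,dt+dM,
\end{align*}
where $d\langle M\rangle=\sum_i\big(\int DG_\lambda(\nabla X)\cdot\nabla Bh_i\,dx\big)^2dt$. The claim follows from Lemma \ref{parts}, \eqref{G} and the Cauchy--Schwarz inequality.
\end{proof}

Below we take expectations in such inequalities. Local martingales are removed by stopping and Fatou's lemma.

\subsection{Moments of the gradient}

\begin{prop}\label{first}
Let $\Dcal(v):=\Ecal_0(v)+\|\nabla v\|_{L^1}$. For every integer $k\ge0$,
\[
\E\int_0^T\|X_t\|_V^{2k}\big(1+\Dcal(X_t)\big)\,dt\le C_k\big(T+\|u\|_V^{2k+2}\big).
\]
\end{prop}
\begin{proof}
We first show that $\|v\|_V$ is bounded on each sublevel set of $\Dcal$. Let $g=\log(1+w)$ if $d\le2$, and $g=(1+w)^{1-2/d}$ if $d\ge3$. Then $0\le g\le1+w$ and
\[
|\nabla g|^2\le(1+w)^{-2\theta}|D^2v|^2\le Q,
\]
so a bound on $\Dcal(v)$ bounds $g$ in $H^1$. Now $(1+w)^2$ equals $e^{2g}$ or $g^{2d/(d-2)}$, respectively. The integral of this function is bounded on bounded subsets of $H^1$, by Trudinger's inequality \cite{Tru} or by Sobolev's inequality. This proves the claim.

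Add \eqref{energy} with $\lambda=0$ to It\^o's formula for $\|X\|_H^2$, and use the second bound in \eqref{ell}. We get
\[
d\|X\|_V^2\le\big(C-c\,\Dcal(X)\big)\,dt+dM,\qquad d\langle M\rangle\le C\|X\|_V^2\,dt.
\]
The drift of $\|X\|_V^{2k+2}$ is thus at most $(k+1)\|X\|_V^{2k}\big(C_k-c\,\Dcal(X)\big)$. By the claim, $\Dcal\ge1+2C_k/c$ outside some ball of $V$. Hence the drift is everywhere at most
\[
C_k'-\tfrac c2\|X\|_V^{2k}\big(1+\Dcal(X)\big).
\]
Integrate and take expectations.
\end{proof}

\subsection{Moments of the second derivatives}

\begin{prop}\label{second}
Let $u=0$, and let $\alpha$ be as in Theorem \ref{main}(i). Then $\E\int_0^T\!\int|D^2X_t|^\alpha\,dx\,dt\le C_\alpha T$.
\end{prop}
\begin{proof}
Write $\nu(F):=\frac1T\int_0^T\E F(X_t)\,dt$. By Proposition \ref{first}, $\nu(\Ecal_0)$ and all $\nu(\|\cdot\|_V^{2k})$ are bounded. Let $q=d\frac{2-s}{d-2}\ge2$ if $d\ge3$, and let $q>2$ be arbitrary if $d\le2$. We shall show that
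\begin{equation}\label{Lq}
\nu\Big(\int w^q\,dx\Big)\le C.
\end{equation}
This suffices for $\alpha<2$. Indeed, Young's inequality gives
\[
|D^2v|^\alpha\le Q+(1+w)^{s\alpha/(2-\alpha)},
\]
and for $d\ge3$ the condition $\frac{s\alpha}{2-\alpha}\le q$ is exactly $\alpha\le d\frac{2-s}{d-s}$.

For $q=2$, \eqref{Lq} is already known, so let $q>2$. Let $\lambda$ run through $1,2,4,\dots$ and set $Y_\lambda:=\lambda^{q-2}\Gamma_\lambda$. Since $G_\lambda(z)\ge|z|^2/8$ for $|z|\ge2\lambda$, we have $\int w^q\,dx\le C(1+\sum_\lambda Y_\lambda)$. We bound $\sum_\lambda\nu(Y_\lambda)$ by a linear recursion.

Fix $\eta>0$, to be chosen below. By Chebyshev's inequality and uniform integrability, there is $L=L(\eta)$ such that
\begin{equation}\label{high}
\lambda\ge L\|v\|_V\quad\Longrightarrow\quad|\{w\ge\lambda\}|\le\tfrac12|\Ocal_n|\quad\text{and}\quad b_\lambda(v)\le\eta.
\end{equation}
At the remaining levels we use $Y_\lambda+Y_{2\lambda}\le CR_\lambda$, where
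\[
R_\lambda:=\lambda^{q-2}\|v\|_V^2\,\one_{\{\lambda<L\|v\|_V\}},\qquad\sum_\lambda R_\lambda\le C_L\|v\|_V^q.
\]

By \eqref{energy}, the drift of $\Gamma_\lambda(X)^2$ is at most $\Gamma_\lambda(6b_\lambda-2c\,\Ecal_\lambda)$. As $X_0=0$, this and \eqref{high} give
\begin{equation}\label{up}
\nu(Y_\lambda\Ecal_\lambda)\le C\nu(Y_\lambda b_\lambda)\le C\eta\,\nu(Y_\lambda)+C\nu(R_\lambda).
\end{equation}
Next, let $\lambda\ge L\|v\|_V$ and $\sigma:=2\theta-s\ge0$. Apply Lemma \ref{poin} to $(w-2\lambda)_+$, with $\rho=1+w$ and $E=\{w>2\lambda\}$. Since $\Gamma_{2\lambda}\le\int(w-2\lambda)_+^2\,dx$ and $\int_E\rho^2\,dx\le C\Gamma_\lambda$, we find
\[
Y_{2\lambda}\le CY_\lambda^\theta\,\lambda^{(q-2)(1-\theta)}\int_{\{w>2\lambda\}}w^{-\sigma}Q\,dx.
\]
If $d\le2$, then $\theta=1$ and the right-hand side is at most $CY_\lambda\Ecal_\lambda$; we set $S_\lambda:=0$. If $d\ge3$, then $(q-2)(1-\theta)=\sigma>0$ and the right-hand side is at most $C(1+Y_\lambda)S_\lambda$, where
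\[
S_\lambda:=\int_{\{w>2\lambda\}}(\lambda/w)^\sigma Q\,dx\le\Ecal_\lambda,\qquad\sum_\lambda S_\lambda\le C\Ecal_0.
\]
In either case, and now at all levels,
\begin{equation}\label{down}
Y_{2\lambda}\le C(Y_\lambda\Ecal_\lambda+S_\lambda+R_\lambda).
\end{equation}
The constants $C$ in \eqref{up} and \eqref{down} do not depend on $\eta$. For small $\eta$ we conclude that
\[
\nu(Y_{2\lambda})\le\tfrac12\nu(Y_\lambda)+C\nu(S_\lambda+R_\lambda).
\]
Iterating and summing gives $\sum_\lambda\nu(Y_\lambda)\le C\nu(Y_1+\Ecal_0+\|\cdot\|_V^q)\le C$, which proves \eqref{Lq}.

Finally, let $d\le2$, $\alpha=2$ and $\bb\in L^p$. By \eqref{energy}, $\nu(\Ecal_\lambda)\le C\nu(b_\lambda)$. Multiply by $\lambda^s$ and sum over $\lambda$ to get
\[
\nu\Big(\int|D^2v|^2\,dx\Big)\le C\nu\Big(\Ecal_0+\sum_\lambda\lambda^s\Ecal_\lambda\Big)\le C\nu\Big(\Ecal_0+\int w^s\bb\,dx\Big).
\]
This is bounded by \eqref{Lq}, because $w^s\bb\le w^{sp/(p-1)}+\bb^p$.
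\end{proof}

\subsection{The invariant measure}
We restore the index $n$ and remove the regularization by Minty's argument.

\begin{lem}\label{limit}
For $u\in V$, $X^n\to X^u$ weakly in $L^2(\Omega\times(0,T);V)$.
\end{lem}
\begin{proof}
Let $(\cdot,\cdot)$ be the scalar product of $L^2(\Omega\times(0,T)\times\Ocal;\R^d)$. It\^o's formula reads
\begin{equation}\label{id}
2(\phi_n(\nabla X^n),\nabla X^n)=\|u_n\|_H^2+T\|B_n\|_{L_2(U,H)}^2-\E\|X^n_T\|_H^2.
\end{equation}
By \eqref{id} and Proposition \ref{first}, along a subsequence $X^n\rightharpoonup\tilde X$, $\phi_n(\nabla X^n)\rightharpoonup\Sigma$, and $X^n_T$ converges weakly in $L^2(\Omega;H)$. Testing with functions in $C_c^\infty(\Ocal)$ shows that $\tilde X$ has the version
\[
\tilde X_t=u+\int_0^t\div\Sigma_\tau\,d\tau+BW_t,
\]
and that $X^n_T\rightharpoonup\tilde X_T$. Comparing \eqref{id} with It\^o's formula for $\|\tilde X\|_H^2$ gives
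\[
\limsup_n\,(\phi_n(\nabla X^n),\nabla X^n)\le(\Sigma,\nabla\tilde X).
\]
For every square integrable field $Z$, we have $\phi_n(Z)\to\phi(Z)$ in $L^2$. So the monotonicity of $\phi_n$ yields $(\Sigma-\phi(Z),\nabla\tilde X-Z)\ge0$. Taking $Z=\nabla\tilde X\pm\varepsilon Z'$ and letting $\varepsilon\to0$, we get $\Sigma=\phi(\nabla\tilde X)$. By uniqueness, $\tilde X=X^u$, and the whole sequence converges.
\end{proof}

\begin{thm}\label{exist}
For $u\in V$ and $k\in\N$,
\begin{equation}\label{moments}
\E\int_0^T\|X^u_t\|_V^{2k}\,dt\le C_k\big(T+\|u\|_V^{2k+2}\big).
\end{equation}
Moreover, there is an invariant probability measure $\mu$ with the moments stated in Theorem \ref{main}(i).
\end{thm}
\begin{proof}
Let $F(v)=\|v\|_V^{2k}$, or $F(v)=\int_K|D^2v|^\alpha\,dx$ with $K\Subset\Ocal$ open, and set $F=+\infty$ where it is undefined. Since $\alpha>1$, both functionals are convex and lower semicontinuous on $H$. Hence $Z\mapsto\E\int_0^TF(Z_t)\,dt$ is weakly lower semicontinuous. By Lemma \ref{limit}, the bounds of Propositions \ref{first} and \ref{second} pass to $X^u$. This proves \eqref{moments}.

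It also shows that the measures $\mu_T:=\frac1T\int_0^T\operatorname{Law}(X^0_t)\,dt$ satisfy $\int F\,d\mu_T\le C$, uniformly in $T$ and $K$. As $V\subset H$ is compact, they are tight. By the Krylov--Bogoliubov theorem \cite[Theorem 3.1.1]{DPZ}, any limit point $\mu$ for $T\to\infty$ is invariant. Lower semicontinuity gives $\int F\,d\mu\le C$, and we let $K\uparrow\Ocal$.
\end{proof}

\section{Decay estimate and examples}\label{sec:dec}

\begin{proof}[Proof of Theorem \ref{main}]
We have $|P_tf(u)-P_tf(v)|\le|f|_\beta\,\E\|X^u_t-X^v_t\|_H^\beta$. So (ii) follows from Proposition \ref{stab} and \eqref{moments} with $k=m$.

In view of Theorem \ref{exist}, only uniqueness remains. Let $f$ be bounded and Lipschitz. By (ii), $P_tf(u)-P_tf(v)\to0$ for $u,v\in V$. By \eqref{contr} and density, the same holds for all $u,v\in H$. If $\mu$ and $\mu'$ are invariant, dominated convergence gives
\[
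\int f\,d\mu-\int f\,d\mu'=\iint\big(P_tf(u)-P_tf(v)\big)\,\mu(du)\,\mu'(dv)\longrightarrow0.
\]
Hence $\mu=\mu'$.
\end{proof}

Integrating (ii) in $v$ against $\mu$ gives the rate of convergence to equilibrium in the standard examples.

\begin{cor}
Let $B\in L_2(U,V)$, and consider one of the following cases.
\begin{enumerate}
\item[(a)] Singular $p$-Laplace equation or power law fluids: $\psi(r)=|r|^{p-2}r$ or $\psi(r)=(1+r^2)^{(p-2)/2}r$, with $1<p<2$ and $p\ge2-\frac4d$. Here $s=2-p$.
\item[(b)] Logarithmic diffusion: $\psi(r)=\log(1+r)$ for $r\ge0$, with $d\le4$. Here $s=1$.
\item[(c)] Curve shortening flow: $\psi(r)=\arctan r$, with $d=1$. Here $s=2$.
\end{enumerate}
Then $|P_tf(u)-\int f\,d\mu|=O(t^{-m})$ for all $m\in\N$, $u\in V$ and bounded H\"older continuous $f$.
\end{cor}

\begin{rem}\label{endpoint}
For $d=\alpha=2$, the proof in \cite{SST} rests on Lemma 4.2 there, which bounds $\|D^2v\|_{L^2}$ in terms of the dissipation. No such bound holds. Take $\psi(r)=(1+r^2)^{-s/2}r$ with $0<s<1$, so that $D\phi(z)$ is comparable to $(1+|z|)^{-s}I$. Let $\ell=\log(1/|x|)$, and let $v=x_1\ell^{1/2}$ near the origin, cut off smoothly. Near the origin, $|\nabla v|\asymp\ell^{1/2}$ and $|D^2v|\asymp|x|^{-1}\ell^{-1/2}$. Up to constants, the singular parts of the two integrals are
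\[
\int\frac{|D^2v|^2}{(1+|\nabla v|)^s}\,dx\asymp\int^\infty\frac{d\ell}{\ell^{1+s/2}}<\infty,\qquad
\int|D^2v|^2\,dx\asymp\int^\infty\frac{d\ell}{\ell}=\infty.
\]
Replacing $|x|$ by $(|x|^2+\varepsilon)^{1/2}$ gives functions in $C_c^\infty(\Ocal)$ with bounded dissipation and unbounded $W^{2,2}$-norm. This refutes the lemma at the endpoint. It does not decide whether $\mu(W^{2,2})=1$ when $\bb$ is merely integrable.
\end{rem}

\end{document}
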